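\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\DeclareMathOperator{\Projan}{Projan}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Determinantal singularities and condition W]{Pairs of modules and determinantal singularities: a short proof of the Whitney criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gaffney--Rangachev criterion for the Whitney equisingularity of isolated determinantal singularities, and of their formula for its polar term.
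\end{abstract}

\maketitle

\section{Introduction}

A numerical criterion for Whitney equisingularity attaches an integer to each member of a family, in such a way that the family is equisingular exactly when the integer does not jump. For isolated hypersurface singularities such criteria go back to Teissier (\cite{T1}), and use multiplicities built from the Jacobian ideal. For complete intersections, Gaffney replaced this ideal by the Jacobian module $JM(X)$ (\cite{G1}).

Gaffney and Rangachev treated isolated singularities $X$ defined by the maximal minors of a matrix (\cite{GR}). Here $JM(X)$ is compared with the module $N(X)$ of first order deformations which come from the matrix. Their invariant $e_\Gamma$ has two terms. One is the multiplicity of the pair $(mJM(X),N(X))$, where $m$ is the maximal ideal. The other is the degree of the polar curve of $N$ in a smoothing. They compute the polar term from the matrix (\cite[Theorem 4.5]{GR}), and show that a family is Whitney equisingular if and only if $e_\Gamma$ is constant (\cite[Theorem 5.2]{GR}). We prove both results, for any number of parameters. As in \cite{GR}, the fact that the singular points of the fibers do not split is part of the conclusion.

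The original proof of the criterion places the family in a versal unfolding and compares polar varieties by a covering argument. It then calls on the multiplicity polar theorem (\cite{G2}), the description of condition W by integral closure, the principle of specialization of integral dependence, the generic validity of W, and Teissier's equidimensionality theorem (\cite[V.1.2]{T2}). The extension by Gaffney and Ruas follows a similar plan (\cite{GRu}). Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella deduce a related criterion from theorems of Teissier and Gaffney, for one parameter and assuming that there is no splitting (\cite{NOT}). Rangachev has since derived the multiplicity polar theorem from an excess--degree formula; his applications to equisingularity still pass through integral dependence (\cite{R}).

Our proof assumes none of these results. It rests on the observation that, along any arc in the parameter space, a single effective cycle measures the change in both terms of $e_\Gamma$. So we need neither an unfolding nor a smoothing, and the arc need not be generic. If W fails, an arc through one suitable limit of secant lines and tangent hyperplanes already makes $e_\Gamma$ drop.

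Several of the ideas are borrowed. The description of $N$ by left and right kernels, the mixed polars, their reading as intersection numbers in the space of matrices, and the alternating sum are from \cite{GR}. Equation \eqref{pair} is Rangachev's excess--degree computation, carried out for our pair of modules. Proposition \ref{W} is a known form of Teissier's theorem (see \cite{GRu}). Our proof of it combines the divisor-by-divisor arguments of Teissier and Hironaka (\cite{T1}, \cite{H}) with the Lagrangian viewpoint of \cite{HMS} and \cite{LT}.

In section 2 we translate W into a bound on the dimension of one fiber, getting both implications from one identity of $1$-forms. In section 3 we define $e_\Gamma$ and find its change along an arc. In section 4 we derive the formula for the polar term from a monomial relation. Section 5 contains the criterion, whose proof uses only sections 2 and 3. We do not discuss the relative conditions A$_f$ and W$_f$.

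\section{Conormal spaces and condition W}

Let $\Mat$ be the space of $(n+k)\times n$ matrices, $k\ge 0$. Let $\Delta$ be the vector of maximal minors and $\Sigma$ its zero set, which has codimension $k+1$. Let $Y$ be a ball about $0$ in $\C^s$, identified with $0\times Y\subset\C^q\times Y$. A \emph{family} is the space $\cX\subset\C^q\times Y$ defined near the origin by $F=\Delta\circ M$, where $M(x,y)$ is a holomorphic matrix. We always assume that the fiber $X_0$ contains $0$, is smooth away from $0$, and has the expected dimension $d=q-k-1\ge1$. Put
$$r=q-1=d+k .$$

Let $S$ be the union of $\cX\cap Y$ and the singular sets of the fibers $X_y$, and let $U=\cX-S$. We keep $x$ in a small ball and then take $Y$ small. Then the fibers have pure dimension $d$, the set $S$ is finite over $Y$, and $S_0=\{0\}$. In particular $U$ is dense in every fiber.

Besides basic local analytic geometry, we use three standard tools.
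\begin{itemize}
\item The projection formula and conservation of number. The latter says that an intersection number is constant in a connected family, provided the intersection locus is proper over the base (\cite[Chapters 8, 10, 19]{F}).
\item Transversality of a general translate. For a holomorphic map from an $e$-dimensional space to a homogeneous space, almost every translate of a subvariety of codimension $c$ has preimage of dimension at most $e-c$ (\cite{K}; in the analytic case this follows from Sard's theorem).
\item The maximal minors of a matrix of indeterminates define a reduced Cohen--Macaulay variety (\cite{BV}). An isolated intersection of a manifold with a Cohen--Macaulay variety of complementary dimension has multiplicity equal to its length (\cite[Proposition 7.1]{F}).
\end{itemize}

Write covectors on $\C^q\times Y$ as $\xi\cdot dx+\eta\cdot dy$. The projection $U\to Y$ is a submersion. So at a point of $U$, each conormal $\xi$ to the fiber extends to exactly one conormal $(\xi,\eta)$ to $\cX$. Define
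$$P=\overline{\{(x,y,[x],[\xi]) : (x,y)\in U,\ \xi\ne0 \text{ conormal to } X_y \text{ at } x\}}$$
in $\cX\times\PP^r\times\PP^r$. It is a $\PP^k$-bundle over $U$, so it has pure dimension $r+s$. Let $\Phi$ be its fiber over the origin of $\cX$.

Suppose that $Y\subset\cX$ and that $\cX-Y$ is smooth. Condition W for $(\cX-Y,Y)$ at $0$, which is the form of the Whitney conditions used in \cite{GR}, asks that $|\eta|\le K|x|\,|(\xi,\eta)|$ for all conormals to $\cX-Y$ near $0$. After changing the constant $K$, this is equivalent to
\begin{equation}\label{ineq}
|\eta|\le K\,|x|\,|\xi| .
\end{equation}
By continuity it is enough to check \eqref{ineq} over $U$. The inequality excludes nonzero conormals $(0,\eta)$, so it makes $\cX-Y\to Y$ a submersion. Thus \emph{W implies that $S=Y$ near $0$}.

\begin{Prop}\label{W}
Suppose that $Y\subset\cX$ and that $\cX-Y$ is smooth. Then W holds at $0$ if and only if $\dim\Phi<r$.
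\end{Prop}

\begin{proof}
Let $\tilde P\to P$ be a proper modification which is an isomorphism over $U$, with $\tilde P$ normal. Locally on $\tilde P$, represent the two maps to $\PP^r$ by nowhere zero holomorphic vectors $\ell$ and $\xi$. Then $x=\sigma\ell$ for a holomorphic function $\sigma$ with no zeros over $U$. Over $U$ put $\theta=\eta/\sigma$. Dividing the relation $\xi\cdot dx+\eta\cdot dy=0$ by $\sigma$ gives
\begin{equation}\label{form}
\theta\cdot dy+\xi\cdot d\ell+(\xi\cdot\ell)\,\frac{d\sigma}{\sigma}=0 .
\end{equation}
By properness, \eqref{ineq} says that $\theta$ is bounded near each point over the origin. By normality, this means that $\theta$ extends holomorphically there.

Suppose $\dim\Phi<r$, and take for $\tilde P$ the normalization of $P$. After shrinking $\cX$, all fibers of $\tilde P\to\cX$ have dimension less than $r$. It suffices to extend $\theta$ across a general point of each irreducible hypersurface $E\subset\tilde P$ lying over $S$. Now $E$ has dimension $r+s-1$, and its fibers over $Y$ have dimension at most $r-1$. So $E\to Y$ is generically a submersion. At a general point of $E$ we can therefore choose coordinates on $\tilde P$ which include $y_1,\dots,y_s$ and an equation $w$ of $E$. Rescaling $\ell$, we have $\sigma=w^c$ with $c\ge0$. The coefficient of $dy_j$ in \eqref{form} gives $\theta_j=-\xi\cdot\partial\ell/\partial y_j$, which is holomorphic.

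Conversely, suppose W holds, and take for $\tilde P$ the normalized blowup of $P$ along $\Phi$. Let $E$ be a component of the exceptional divisor, and $w$ an equation of $E$ at a general point. Both $x$ and $y$ vanish on $E$, so we can arrange that $\sigma=w^c$ with $c>0$. The first two terms of \eqref{form} are holomorphic, so $w$ divides $\xi\cdot\ell$. The third term is then a holomorphic multiple of $dw$. Restricting to $E$, where $dy=dw=0$, we obtain
$$\xi\cdot\ell=0,\qquad \xi\cdot d\ell=0 .$$
Near a general point, $[\ell]$ maps $E$ submersively onto a submanifold $\Lambda$ of $\PP^r$. The two equations say that the hyperplane $[\xi]$ is tangent to $\Lambda$ at $[\ell]$. Such pairs depend on at most $\dim\Lambda+(r-1-\dim\Lambda)=r-1$ parameters. Since the images of the components $E$ cover $\Phi$, we get $\dim\Phi<r$.
\end{proof}

\section{The determinantal normal module along an arc}

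Let $X=X_y$ be a fiber. It is reduced, being Cohen--Macaulay and generically smooth. Its \emph{determinantal normal module} $N(X)$ is generated over $\cO_X$ by the vectors $(\partial\Delta/\partial A_{ij})\circ M$, where the $A_{ij}$ are the coordinates on $\Mat$. It contains the Jacobian module $JM(X)$, which is generated by the $\partial F/\partial x_j$. Put $m_Y=(x_1,\dots,x_q)$.

We first spell out Kleiman and Thorup's definition of the multiplicity of the pair $(m_YJM(X),N(X))$ (\cite{KT}). At a smooth point of $X$ some maximal minor has nonzero differential. So $M$ has rank $n-1$ there, and $M(\cdot,y)$ is transverse to $\Sigma$. The conormals to $\Sigma$ at a matrix $A$ of rank $n-1$ are the forms $u\,(dA)\,v$, where $u$ is a row with $uA=0$ and $v$ is a column with $Av=0$. Hence the conormals to $X$ are given by $\xi_j=u\,(\partial M/\partial x_j)\,v$. Define
$$B=\overline{\{(x,y,[u],[v],[x],[\xi]) : (x,y)\in U,\ uM=0,\ Mv=0\}}$$
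in $\cX\times\PP^{n+k-1}\times\PP^{n-1}\times\PP^r\times\PP^r$. It maps properly onto $P$, and isomorphically over $U$. Write $B(X)$ and $P(X)$ for the closures of the parts of $B$ and $P$ over $U\cap X$. They have pure dimension $r$, so \emph{their fibers over points of $S$ have dimension less than $r$}.

Let $h_1$ and $h_2$ be the hyperplane classes of $[u]$ and $[v]$, and put $c_N=h_1+h_2$. Let $c_J$ be the sum of the hyperplane classes of $[x]$ and $[\xi]$. The sections $x_i\xi_j$ of $\cO(c_N)$ cut out a Cartier divisor $D$ on $B$. It lies over $S$, and its class is $c_N-c_J$.

The space $\Projan\cR(N(X))$ is the closure of the projectivized row spaces of a matrix of generators of $N(X)$ at smooth points, that is, of the set of points $(x,[u\otimes v])$. On it $m_YJM(X)$ induces the ideal generated by the $x_i\xi_j$. The blowup of this ideal is $B(X)$, and $D$ restricts to the exceptional divisor. So, by definition, the multiplicity $e(X,x)$ of the pair at $x\in S_y$ is the part over $x$ of
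$$\Theta\cdot D\cdot[B(X)],\qquad\text{where } \Theta=\sum_{j=0}^{r-1}c_J^{\,r-1-j}c_N^{\,j}.$$
It is nonnegative, since $c_J$ and $c_N$ are sums of hyperplane classes.

Now we turn to the polar term. For $0\le i\le r$, let $L\subset\PP^{n+k-1}\times\PP^{n-1}$ be a product of linear subspaces of codimensions $r-i$ and $i$, possibly empty. Put
$$Z_L=\{(A,[u],[v])\in\Mat\times L : uA=0,\ Av=0\}.$$
The $2n+k$ linear equations on $A$ satisfy just one relation, $(uA)v=u(Av)$. So $Z_L$ is a vector bundle over $L$, and $\dim Z_L=\dim\Mat-q$. Let $\Gamma_L=\pi_*[Z_L]$, where $\pi$ is the projection to $\Mat$.

Call $L$ \emph{admissible} at $x\in S_y$ if it misses the fiber of $B(X)$ over $x$. That fiber has dimension less than $r$, so the admissible $L$ form a dense Zariski open set, which is connected. If $L$ is admissible, then $L$ and all nearby $L'$ miss $B(X)$ over a fixed neighborhood of $x$. In this neighborhood, $M(\cdot,y)$ can meet $\Gamma_{L'}$ only at $x$. By conservation of number, the local intersection number
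$$\gamma_i(X,x)=\bigl(M(\cdot,y)\cdot\Gamma_L\bigr)_x\ge0$$
is the same for all admissible $L$. It is zero if $X$ is smooth at $x$, since then the fiber of $B(X)$ contains every pair $([u],[v])$ of kernel vectors.

\begin{definition}
Put
$$\gamma(X,x)=\sum_{i=0}^r\binom ri\gamma_i(X,x),\qquad e_\Gamma(X,x)=e(X,x)+\gamma(X,x).$$
Write $e(y)$, $\gamma_i(y)$, $\gamma(y)$ and $e_\Gamma(y)$ for the sums of these numbers over $x\in S_y$.
\end{definition}

Suppose now that $Y$ is a disc with coordinate $t$, and let $[B_t]$ be the cycle of the fiber of $B$ over $t$. Over $U$ this fiber is smooth. The part of $B$ over $S$ has dimension at most $r$ and is proper over $Y$, so its fibers over small $t\ne0$ have dimension less than $r$. Hence
$$[B_t]=[B(X_t)]\quad(t\ne0),\qquad [B_0]=[B(X_0)]+V,$$
where $V\ge0$ is a compact $r$-cycle lying over the origin of $\cX$.

\begin{theorem}\label{jump}
For any family over a disc and all small $t\ne0$,
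$$\gamma_i(0)-\gamma_i(t)=h_1^{r-i}h_2^i\cdot V\qquad\text{and}\qquad e_\Gamma(0)-e_\Gamma(t)=c_J^{\,r}\cdot V .$$
\end{theorem}

\begin{proof}
Fix $L_0$ admissible for $(X_0,0)$, and shrink the ball in $\C^q$ so that $L_0$ misses $B(X_0)$ over its closure. For $(t,L)$ near $(0,L_0)$, consider the total intersection numbers
$$M(\cdot,t)\cdot\Gamma_L\qquad\text{and}\qquad L\cdot[B_t]$$
in this ball. Neither intersection has points over the boundary sphere, so both numbers are constant. Their values at $(0,L_0)$ are $\gamma_i(0)$ and $h_1^{r-i}h_2^i\cdot V$.

Given $t\ne0$, choose $L$ near $L_0$ and admissible at every point of $S_t$. These points contribute $\gamma_i(t)$ to the first number and nothing to the second. Away from them, $M(\cdot,t)$ is transverse to $\Sigma$, and $B_t$ is the pullback of the projectivized conormal bundle of $\Sigma$, on which $L$ cuts out $Z_L$. By the projection formula, the remaining points contribute equally to the two numbers. This proves the first equality.

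Since $D$ is proper over $Y$, the number $\Theta\cdot D\cdot[B_t]$ is also constant. On the compact cycle $V$ we may replace $D$ by its class, and $\Theta\,(c_N-c_J)=c_N^{\,r}-c_J^{\,r}$. Thus
\begin{equation}\label{pair}
e(t)=e(0)+c_N^{\,r}\cdot V-c_J^{\,r}\cdot V .
\end{equation}
By the first equality and the binomial theorem, $c_N^{\,r}\cdot V=\gamma(0)-\gamma(t)$. Substituting this in \eqref{pair} gives the second.
\end{proof}

\begin{rem}\label{same}
Our $e_\Gamma$ is the invariant $e_\Gamma(m_YJM,N_D)$ of \cite{GR}. There the polar term is defined in a one-parameter smoothing $\cX$, as the degree over the disc of the curve cut on $\Projan\cR(N(\cX))$ by $r$ general hyperplanes. The mixed polars are cut by a general $L$ instead. These curves are reduced off the origin, and project injectively to $\cX$ there because their fibers are linear. General sections miss $B(X_0)$ near $0$, so the degrees are $c_N^{\,r}\cdot V$ and $h_1^{r-i}h_2^i\cdot V$. In a smoothing $\gamma_i(t)=0$ for $t\ne0$. By Theorem \ref{jump}, the degrees are therefore $\gamma(X_0,0)$ and $\gamma_i(X_0,0)$.
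\end{rem}

\section{The degrees of the mixed polars as colengths}

In this section $M$ is the matrix of a single germ $(X,0)$. Fix $i$ and put $a=n-d+i$ and $b=n-i$, so that $L=\PP^{a-1}\times\PP^{b-1}$. If $a\le0$ or $b\le0$, then $L$ is empty. If $i>d$, then $a\ge n+1$, while the matrices in $\pi(Z_L)$ have rank at most $n-1$; so $\pi$ has positive dimensional fibers on $Z_L$. In these cases $\Gamma_L=0$ and $\gamma_i(X,0)=0$.

Assume then that $1\le a\le n$ and $b\ge1$. For a matrix $A$ and $1\le p\le a$, let $R_p(A)$ consist of the first $p$ rows of $A$. Let $C_p(A)$ consist of the last $b$ columns of $A$, with rows $p,\dots,a$ deleted. Let $I_p(M)\subset\cO_{\C^q,0}$ be the ideal generated by the $p\times p$ minors of $R_p(M)$ and the $b\times b$ minors, if any, of $C_p(M)$.

\begin{theorem}\label{formula}
After generic constant row and column operations on $M$,
$$\gamma_i(X,0)=\sum_{p=\max(1,\,n-r)}^{a}(-1)^{a-p}\dim_\C\cO_{\C^q,0}/I_p(M).$$
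\end{theorem}

In terms of $j=a-p$, which runs from $0$ to $\min(n-d+i-1,\,i+k)$, this is Theorem 4.5 of \cite{GR}.

\begin{proof}
Let $u$ be supported on the first $p$ coordinates and $v$ on the last $b$. Define $T_p\subset\Mat\times\PP^{p-1}\times\PP^{b-1}$ by the equations
$$uA=0,\qquad (Av)_l=0\quad\text{for } l<p \text{ and for } l>a .$$
Let $Z_p\subset T_p$ be defined by the further equation $(Av)_p=0$. As before, $Z_p$ is a vector bundle over $\PP^{p-1}\times\PP^{b-1}$, of dimension $\dim\Mat-q$. We have $Z_a=Z_L$ for a coordinate $L$, and we put $Z_0=\emptyset$. On $T_p$, the relation $(uA)v=u(Av)$ reduces to
$$u_p\,(Av)_p=0 .$$
The first factor cuts out $Z_{p-1}$ and the second cuts out $Z_p$, as schemes. Each factor is generically a unit on the variety cut out by the other. Hence $[T_p]=[Z_p]+[Z_{p-1}]$, and
\begin{equation}\label{alt}
\Gamma_L=\sum_{p=1}^a(-1)^{a-p}\,\pi_*[T_p].
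\end{equation}

The matrix $C_p$ has $b-1+p-(n-r)$ rows. If $p<n-r$, its kernel always has dimension at least $2$, so $\pi_*[T_p]=0$. If $p\ge n-r$, the manifolds $\{(A,[u]):uA=0\}$ and $\{(A,[v]):C_p(A)v=0\}$ map birationally onto the varieties
$$\{\operatorname{rank}R_p<p\}\qquad\text{and}\qquad\{\operatorname{rank}C_p<b\}.$$
Their codimensions, $n-p+1$ and $p-n+r$, add up to $q$. So $T_p$, which is the fiber product of the two manifolds over $\Mat$, has the expected dimension. By the projection formula, $\pi_*[T_p]$ is the intersection product of the two varieties. Both are Cohen--Macaulay, so $(M\cdot\pi_*[T_p])_0$ is the colength of $I_p(M)$, provided that this is finite.

It remains to choose the row and column operations. The map $M$ sends $\C^q-X$ and $X-0$, of dimensions $q$ and $d$, into the orbits of $GL_{n+k}\times GL_n$ formed by the matrices of ranks $n$ and $n-1$. In these orbits $\pi(T_p)$ has codimension at least $q$ and at least $d$ respectively. By transversality, after moving $M$ by almost any element of the group, all the colengths are finite and $L$ is admissible. Now intersect \eqref{alt} with $M$.
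\end{proof}

\begin{exa}
Let $M$ be a general $n\times n$ matrix of linear forms on $\C^2$, $n\ge2$, so that $X$ consists of $n$ lines and $r=d=1$. The maximal minors of $R_{n-1}(M)$ generate $(x_1,x_2)^{n-1}$, which has colength $\binom n2$. Thus $\gamma_0=\binom n2$. For $i=1$ there is also the term $p=n$, a complete intersection of degrees $n$ and $n-1$. So $\gamma_1=n(n-1)-\binom n2=\gamma_0$, as the symmetry between rows and columns requires.
\end{exa}

\section{Consequences for Whitney equisingularity}

We can now prove Theorem 5.2 of \cite{GR}. The invariant may be summed over the singular points of the fiber or taken at the origin alone; we allow both.

\begin{theorem}\label{main}
Let $\cX\to Y$ be a family as in section 2, with $Y$ of any dimension, and suppose that the singular set of the total space $\cX$ is $Y$.

A) If either $e_\Gamma(y)$ or $e_\Gamma(X_y,0)$ is constant near $y=0$, then, near the origin, the union of the singular sets of the fibers is $Y$ and $(\cX-Y,Y)$ satisfies W.

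B) If $(\cX-Y,Y)$ satisfies W at the origin, then $e_\Gamma(y)$ and $e_\Gamma(X_y,0)$ are equal and constant near $y=0$.
\end{theorem}

\begin{proof}
A) Suppose that W fails. Then $\dim\Phi\ge r$ by Proposition \ref{W}. The fiber of $P(X_0)$ over $0$ has dimension less than $r$, so there is a point $z\in\Phi$ outside $P(X_0)$. Choose a holomorphic arc in $P$ which passes through $z$ at $t=0$ and lies over $U$ for $t\ne0$. Let $y(t)$ be its projection to $Y$, and form the space $P'$ and the cycle $V$ of the one-parameter family $M(x,y(t))$.

The arc lifts to $P'$, so $z$ lies on the hypersurface $t=0$ of $P'$. This hypersurface has pure dimension $r$, and it is the union of $P(X_0)$ and the image of $V$. Hence some component of $V$ has an $r$-dimensional image in $\PP^r\times\PP^r$. As $c_J$ is ample on this product, $c_J^{\,r}\cdot V>0$. By Theorem \ref{jump},
$$e_\Gamma(X_0,0)=e_\Gamma(0)>e_\Gamma(y(t))\ge e_\Gamma(X_{y(t)},0)$$
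for small $t\ne0$, which contradicts either hypothesis. So W holds, and therefore $S=Y$. Each point of $Y$ is singular on its fiber, because it is singular on $\cX$.

B) After shrinking, W holds at every point $y_0$ of the ball $Y$, and $S=Y$. In particular the two invariants agree. By Proposition \ref{W}, the fiber of $P$ over $(0,y_0)$ has dimension less than $r$. Restrict the family to any line through $y_0$. The resulting cycle $V$ at $y_0$ maps into that fiber, so $c_J^{\,r}\cdot V=0$. By Theorem \ref{jump}, $e_\Gamma$ is locally constant on every line in $Y$. Hence it is constant.
\end{proof}

\begin{rem}
The standing assumptions of section 2 lose no generality. In part B), \cite{GR} does not repeat the hypothesis that the fibers have isolated singularities, but this follows from \eqref{ineq}. Also $d\ge1$ is automatic when $\cX$ is reduced with singular set $Y$. Smoothability was used only in Remark \ref{same}, to compare the two definitions of the polar term.
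\end{rem}

\end{document}
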